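\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox,thm-restate,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\EFA}{\textup{\textsc{Envy-Free Allocation}}\xspace}
\newcommand{\EXT}{\textup{\textsc{Envy-Free Allocation Extension}}\xspace}
\newcommand{\FEFAE}{\textup{\textsc{Fefae}}\xspace}
\newcommand{\QS}{\textup{\textsc{Quadratic System}}\xspace}
\newcommand{\MCC}{\textup{\textsc{Multicolored Clique}}\xspace}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\FPT}{\textup{\textsf{FPT}}}
\newcommand{\XP}{\textup{\textsf{XP}}}
\newcommand{\Wone}{\textup{\textsf{W[1]}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\val}{\operatorname{val}}

\title{The Complexity of Envy-Free Allocation\\ with Few Types of Agents and Items}
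\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study envy-free allocations of indivisible items when both the agents and the items come in few types. The known algorithms for related settings rest on integer linear programming in fixed dimension. We show that this problem is instead equivalent to solving bounded \emph{quadratic} Diophantine equations in few variables. In particular: (a) with multiplicities in binary, it is \NP-complete for two agent types and ten item types, although it is polynomial for one agent type and any fixed number of item types; (b) in the usual encoding, a fixed-parameter algorithm would find integer zeros of height at most $H$ of every fixed polynomial in time $H^{\delta}$, for every $\delta>0$. We conclude by answering the questions of Deligkas, Eiben, Ganian, Goldsmith and Ioannidis on extending a partial allocation with few types, with few recipients, and in social networks.
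\end{abstract}

\section{Introduction}

A basic task of computational social choice is to divide indivisible items so that no agent prefers another agent's bundle to their own. Such an \emph{envy-free} allocation may fail to exist. Deciding whether it does is \NP-complete~\cite{BL08}, and the problem remains hard for few agents~\cite{BBN16}.

Large instances, however, tend to be repetitive. Many items are interchangeable, and many agents report the same preferences. This has made the number $m_t$ of \emph{item types} and the number $n_t$ of \emph{agent types} standard parameters in fair division~\cite{DEGGI25,EGHO23}. Two positive results suggest that bounding both should be enough. First, the problem is fixed-parameter tractable in $m_t$ plus the number of agents, even with binary multiplicities and with Pareto efficiency as an extra requirement~\cite{BKKN19,BKKN20}. Second, the theorem of Goemans and Rothvoss~\cite{GR20} solves it in polynomial time for identical agents and any fixed $m_t$, again with binary multiplicities. Other work on few item types concerns existence when there are many copies~\cite{GMV23} and subexponential algorithms for three types~\cite{DPS26}.

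The combination of the two parameters also arises when part of the allocation is fixed in advance and only the remaining \emph{open} items can be assigned. Deligkas, Eiben, Ganian, Goldsmith and Ioannidis~\cite{DEGGI25} classified this extension problem under several parameterizations; see~\cite{HIV25} for relaxed fairness notions. They ended with three questions. Is the problem fixed-parameter tractable in $n_t+m_t$? If not, does it help to also bound the number $p$ of agents who receive open items? And if agents compare themselves only to their neighbors in a social network~\cite{BKN22,EGHO23}, which networks make it tractable?

In this article we determine what kind of problem envy-freeness with few types is, and we answer these three questions.

\subsection{Our Contribution}

We begin with allocations computed from scratch.

\begin{tcolorbox}[title=\EFA]
\begin{tabular}{p{.13\textwidth}p{.78\textwidth}}
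\textbf{Input:} & A set $M$ of items and a set $N$ of agents with additive valuations.\\
\textbf{Question:} & Is there an envy-free allocation of all items in $M$?
\end{tabular}
\end{tcolorbox}

In the \emph{standard} encoding, agents and items are listed one by one. In the \emph{succinct} (or high-multiplicity) encoding, each type is listed once, with its multiplicity in binary. Our first result shows that the Goemans--Rothvoss algorithm cannot survive the smallest possible departure from identical agents.

\begin{restatable}{theorem}{thmnp}\label{thm:np}
In the succinct encoding, \EFA is \NP-complete for two agent types and at most ten item types. This holds even if all agents but one have the same valuation, and the remaining agent disagrees with them on a single item.
\end{restatable}

The reason is that envy-freeness can multiply. Agents of the same type must end up with equal values, and as soon as there is a second type, the input no longer determines this common value. It then acts as an unknown $u$ that is copied into every bundle. If a second unknown $u'$ counts the bundles of a certain kind, these bundles together consume $u\cdot u'$ items. Our second result shows that this phenomenon accounts for the complexity of the problem exactly.

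\begin{tcolorbox}[title=\QS]
\begin{tabular}{p{.13\textwidth}p{.78\textwidth}}
\textbf{Input:} & Polynomials of degree at most two in $\ell$ variables, with integer coefficients in binary, and an integer $L\ge1$ in unary.\\
\textbf{Question:} & Do the polynomials have a common zero in $\{0,\dots,L\}^\ell$?
\end{tabular}
\end{tcolorbox}

\begin{restatable}{theorem}{thmeq}\label{thm:eq}
The following problems are equivalent under parameterized reductions:
\begin{enumerate}
\item[(a)] \EFA in the standard encoding, parameterized by $n_t+m_t$;
\item[(b)] the same problem restricted to $n_t=2$;
\item[(c)] \QS, parameterized by $\ell$.
\end{enumerate}
\end{restatable}

Consequently, a fixed-parameter algorithm for (b) would find integer solutions of height at most $H$ to any fixed Diophantine equation, such as $x^3+y^3+z^3=33$, in time $H^\delta$ for every $\delta>0$ (Corollary~\ref{cor:height}). We know of no general algorithm that comes close to this.

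In the second part of the article we turn to the questions of~\cite{DEGGI25}, all in the standard encoding. The first has a negative answer already for identical agents. Here the work lies in recognizing a scheduling problem: the result is a transfer of the lower bound of Kouteck\'y and Zink~\cite{KZ20} for related machines with few job types.

\begin{restatable}{theorem}{thmext}\label{thm:ext}
\EXT is \Wone-hard when parameterized by $m_t$, even if $n_t=1$ and the valuations are encoded in unary.
\end{restatable}

The second question concerns \FEFAE, the variant in which at most $p$ freely chosen agents may receive open items. Its answer is negative as well, and we locate the boundary.

\begin{restatable}{theorem}{thmrec}\label{thm:rec}
When parameterized by $m_t+p$, \FEFAE is fixed-parameter tractable for $n_t\le2$ and \Wone-hard for $n_t=3$.
\end{restatable}

For the third question, we use the number $k$ of open items as the parameter and classify all network classes that are closed under subgraphs.

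\begin{restatable}{theorem}{thmnet}\label{thm:net}
Let $\mathcal G$ be a class of graphs closed under taking subgraphs. When parameterized by $k$, \EXT on social networks from $\mathcal G$ is fixed-parameter tractable if $\mathcal G$ is nowhere dense, and \Wone-hard otherwise.
\end{restatable}

Table~\ref{tab:results} summarizes the results on types.

\begin{table}[t]
\centering
\small
\begin{tabular}{l||c|c|c}
 & $n_t=1$ & $n_t=2$ & fixed $n_t\ge3$\\ \hline\hline
From scratch, succinct & \textsf{P} for fixed $m_t$~\cite{GR20} & \multicolumn{2}{c}{\NP-complete for $m_t\le10$ (Theorem~\ref{thm:np})}\\ \hline
From scratch, by $m_t$ & \XP & \multicolumn{2}{c}{equivalent to \QS (Theorem~\ref{thm:eq})}\\ \hline
Extension, by $m_t$ & \multicolumn{3}{c}{\Wone-hard (Theorem~\ref{thm:ext})}\\ \hline
\FEFAE, by $m_t+p$ & \multicolumn{2}{c|}{\FPT{} (Theorem~\ref{thm:rec})} & \Wone-hard (Theorem~\ref{thm:rec})\\ \hline
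\end{tabular}
\caption{An overview of the results. The last three rows use the standard encoding, and all their entries lie in \XP. Hardness passes to more agent types by adding agents as described in Section~\ref{sec:prelims}.}
\label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelims}

We write $\NN=\{0,1,2,\dots\}$ and $[r]=\{1,\dots,r\}$. Inequalities between vectors are coordinatewise.

An instance has $n$ agents and $m$ items. Agent $i$ assigns a non-negative integer $v_i(a)$ to each item $a$, and values a bundle at the sum of the values of its items. Two agents have the same \emph{type} if their valuations coincide. Two items have the same type if each agent values them equally. We often identify a bundle with its vector of item counts, one count per type. An allocation $(X_1,\dots,X_n)$ is \emph{envy-free} if $v_i(X_i)\ge v_i(X_j)$ for all $i$ and $j$.

\paragraph{Extension problems.}
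In \EXT~\cite{DEGGI25}, each agent $i$ starts with a bundle $\gamma_i$ of \emph{given} items. We ask for an assignment of the $k$ remaining open items that makes the whole allocation envy-free. The parameter $m_t$ counts the types of all items, given and open. \FEFAE additionally requires that at most $p$ agents, the \emph{recipients}, get open items. On a \emph{social network}, which is an undirected graph on the agents, only adjacent agents are required not to envy each other.

\paragraph{Two observations.}
We use the following throughout.

\begin{observation}\label{obs:level}
In an envy-free allocation, all agents of one type have the same value for their own bundles.
\end{observation}

\begin{observation}\label{obs:digits}
If the integers $d_1,\dots,d_r$ have absolute value less than $B$ and $\sum_j B^{j-1}d_j=0$, then they are all zero.
\end{observation}

Observation~\ref{obs:level} puts \EXT in \XP{} for the parameter $n_t+m_t$ in the standard encoding. Guessing one final bundle per agent type fixes the common values. After that, each agent's final bundle is subject to constraints that involve no other bundle, and dynamic programming over the vector of unassigned items applies. Hence Theorem~\ref{thm:np} has no analogue in the standard encoding unless $\textsf{P}=\NP$.

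We state each lower bound for the smallest number of agent types. More types can be created without changing the answer. In the proofs of Theorems~\ref{thm:np}--\ref{thm:ext}, which have arbitrarily many identical agents, multiply the valuations of some of these agents by distinct positive integers. In the proof of Theorem~\ref{thm:rec}, do the same with agents of type 1.

\paragraph{Parameterized complexity.}
A problem is \emph{fixed-parameter tractable} (\FPT) if it can be solved in time $f(\kappa)\cdot|\mathcal I|^{O(1)}$, where $\kappa$ is the parameter of the instance $\mathcal I$. A \emph{parameterized reduction} runs in such time and produces a parameter bounded by a function of $\kappa$. We refer to~\cite{CFK15} for background, and for the \Wone-hardness of \MCC: given a graph whose vertices have $q$ colors, find a clique with one vertex of each color.

We also rely on the following results.

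\begin{fact}[Manders and Adleman~\cite{MA78}]\label{fact:ma}
Given positive integers $\alpha,\beta,L$ in binary, it is \NP-complete to decide whether $\alpha u^2+\beta t=L$ has a solution $u,t\in\NN$.
\end{fact}

\begin{fact}[Frank and Tardos~\cite{FT87}]\label{fact:ft}
Given $v\in\mathbb Q^d$ and $m\ge1$, one can find in polynomial time a vector $\bar v\in\mathbb Z^d$ with $\|\bar v\|_\infty\le2^{4d^3}(m+1)^{d(d+2)}$ such that $v\cdot z$ and $\bar v\cdot z$ have the same sign for all $z\in\mathbb Z^d$ with $\|z\|_1\le m$.
\end{fact}

\begin{fact}[Lenstra~\cite{Len83}]\label{fact:ilp}
Feasibility of integer linear programs is fixed-parameter tractable in the number of variables.
\end{fact}

\begin{fact}[Jansen, Kratsch, Marx and Schlotter~\cite{JKMS13}]\label{fact:bp}
Bin packing with sizes in unary is \Wone-hard when parameterized by the number of bins.
\end{fact}

\section{Parameterizing by the Number of Types}

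Both of our main reductions pass through an intermediate problem. It asks for many solutions of a linear system that agree on some linear forms, without saying what the agreed values should be.

\begin{definition}[Agreement program]
An \emph{agreement program} with $d$ coordinates consists of an integer $h\ge1$, a \emph{supply} $s\in\NN^d$, integer matrices $A$ and $C$ with $d$ columns, and an integer vector $b$. A \emph{solution} is a sequence $q^1,\dots,q^h\in\NN^d$ such that
\[
Aq^i=b\ \text{ for all } i\in[h],\qquad Cq^1=\dots=Cq^h,\qquad q^1+\dots+q^h\le s.
\]
We call the rows of $Aq=b$ the \emph{equations} and the rows of $C$ the \emph{agreed forms}.
\end{definition}

The next lemma shows that one dissenting agent is enough to express any such program.

\begin{lemma}\label{lem:agree}
Given an agreement program, let $\sigma=\|s\|_1$. One can construct in polynomial time a succinct instance of \EFA that has an envy-free allocation if and only if the program has a solution. The instance has $h+1$ agents, at most $d+2$ item types and $h(\sigma+1)+\sigma+1$ items. The first $h$ agents have the same valuation, and the last agent disagrees with them on a single item.
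\end{lemma}

\begin{proof}
Let $Q=\{q\in\NN^d: q\le s\}$. Choose $B$ larger than the absolute value of every entry of $Aq-b$ and of $Cq-Cq'$ for $q,q'\in Q$. Adding up the rows with weights $1,B,B^2,\dots$ turns $Aq=b$ into one equation $a\cdot q=b_0$ and turns $C$ into one row $c$. By Observation~\ref{obs:digits}, this does not change the solutions. Put
\[
W=1+\sum_j|c_j|s_j,\qquad w=c+(2W+1)a,\qquad \tau=(2W+1)b_0 .
\]
For $q\in Q$ we have $w\cdot q-\tau=c\cdot q+(2W+1)(a\cdot q-b_0)$ and $|c\cdot q|\le W$. Hence
\begin{equation}\label{eq:window}
|w\cdot q-\tau|\le W\quad\Longleftrightarrow\quad a\cdot q=b_0 .
\end{equation}

\paragraph{Construction.}
Let
\[
H=1+(h+1)(|\tau|+W)+\sum_j|w_j|(s_j+1),\qquad T=(\sigma+1)H+\tau .
\]
There are $h$ \emph{ordinary} agents with a common valuation $v$. The items are:
\begin{itemize}
\item $s_j$ items of type $j$ and value $H+w_j$, for each $j\in[d]$;
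\item $h(\sigma+1)$ \emph{fillers} of value $H$;
\item one item $z$ of value $H+(h+1)(\tau-W)-w\cdot s$.
\end{itemize}
All values are positive by the choice of $H$, and they add up to $(h+1)(T-W)$. The last agent, the \emph{collector}, values $z$ at $v(z)+2W(h+1)$ and every other item according to $v$.

Consider a bundle without $z$ that has $g$ items in total, of which $q_j$ have type $j$. Its value is $gH+w\cdot q$. Since $H>|w\cdot q-\tau|+W$, statement~\eqref{eq:window} gives
\begin{equation}\label{eq:bundle}
|gH+w\cdot q-T|\le W\quad\Longleftrightarrow\quad g=\sigma+1\ \text{ and }\ a\cdot q=b_0 .
\end{equation}
When these conditions hold, the value is exactly $T+c\cdot q$.

Next, suppose that every ordinary agent has value $\lambda$. The collector's bundle then has $v$-value $\mu=(h+1)(T-W)-h\lambda$, and so
\begin{equation}\label{eq:collector}
\mu\le\lambda\iff\lambda\ge T-W,\qquad\qquad \mu+2W(h+1)\ge\lambda\iff\lambda\le T+W .
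\end{equation}

\paragraph{From the program to the allocation.}
Given a solution, give ordinary agent $i$ the items described by $q^i$ and enough fillers to reach $\sigma+1$ items. Give everything else, including $z$, to the collector. All ordinary agents have the same value $\lambda=T+c\cdot q^1$, and $|\lambda-T|\le W$. By~\eqref{eq:collector}, no ordinary agent envies the collector and the collector envies no ordinary agent.

\paragraph{From the allocation to the program.}
In an envy-free allocation the ordinary agents have a common value $\lambda$, and $\mu\le\lambda$. If an ordinary agent held $z$, the collector would value that bundle at $\lambda+2W(h+1)>\mu$. So the collector holds $z$, and~\eqref{eq:collector} gives $|\lambda-T|\le W$. By~\eqref{eq:bundle}, the count vector $q^i$ of each ordinary agent satisfies $a\cdot q^i=b_0$ and $c\cdot q^i=\lambda-T$. The bundles are disjoint, so $\sum_iq^i\le s$.
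\end{proof}

Supplies give only upper bounds on sums, but equalities are easy to obtain from them. For an affine form $E$ with integer coefficients, we call the requirement $\sum_{i}E(q^i)=0$ a \emph{balance condition}.

\begin{lemma}\label{lem:balance}
Let $K$ be an integer with $|E(q)|\le K$ for all $0\le q\le s$. The balance condition for $E$ can be imposed on an agreement program by adding two coordinates, each with supply $hK$.
\end{lemma}

\begin{proof}
Add coordinates $e^+$ and $e^-$ with the equations $e^+=K+E(q)$ and $e^-=K-E(q)$. Both are non-negative integers whenever $0\le q\le s$. Their supply constraints read $\sum_iE(q^i)\le0$ and $\sum_iE(q^i)\ge0$.
\end{proof}

We multiply a bit by a bounded integer in the way that is customary in integer programming. Let $L\ge1$, and suppose that $\varphi,x,\bar x,y,\bar y\in\NN$ satisfy
\begin{equation}\label{eq:switch}
x+y=L\varphi,\qquad \bar x+\bar y=L(1-\varphi).
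\end{equation}
Then $\varphi\in\{0,1\}$, the number $u=x+\bar x$ is at most $L$, and $x=\varphi u$. Conversely, every $\varphi\in\{0,1\}$ and $u\in\{0,\dots,L\}$ arise from a solution of~\eqref{eq:switch}. The point is what happens when $u$ is an agreed form. In that case
\begin{equation}\label{eq:product}
\sum_{i}x^i=u\cdot\sum_{i}\varphi^i ,
\end{equation}
which is a product of two unknowns.

For the upper bounds we need allocations with short descriptions. They come from the parity argument of Eisenbrand and Shmonin~\cite{ES06}.

\begin{lemma}\label{lem:support}
If an envy-free allocation exists, then there is one in which the agents of each type hold at most $2^{m_t}$ distinct bundles.
\end{lemma}

\begin{proof}
Choose an envy-free allocation that minimizes the sum of the squared Euclidean norms of the count vectors. Suppose two agents of the same type hold distinct vectors $q$ and $q'$ that are congruent modulo $2$. Give $(q+q')/2$ to both. Their own values do not change, by Observation~\ref{obs:level}. Every agent values the new bundle at most as much as the better of the two old ones. So the allocation is still envy-free, while the sum of squares has decreased, a contradiction.
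\end{proof}

\subsection{Proof of Theorem~\ref{thm:np}}

\thmnp*

\begin{proof}
For membership in \NP, a certificate lists the at most $2^{11}$ bundles from Lemma~\ref{lem:support} with their multiplicities. For hardness we reduce from the equation $\alpha u^2+\beta t=L$ of Fact~\ref{fact:ma}.

\paragraph{Construction.}
Consider the agreement program with $h=L$ and the six coordinates $\varphi,x,\bar x,y,\bar y,t$, each with supply $L^2$. Its equations are~\eqref{eq:switch}, and its only agreed form is $u=x+\bar x$. Let
\[
E_1=L\varphi-(x+\bar x),\qquad E_2=L(\alpha x+\beta t)-L,
\]
and impose the balance condition for $E_1+(L^2+1)E_2$. The equations imply $|\sum_iE_1(q^i)|\le L^2$. Hence this single condition holds exactly when the sums of $E_1$ and of $E_2$ both vanish. As $h=L$, this means
\begin{equation}\label{eq:sums}
\sum_i\varphi^i=u\qquad\text{and}\qquad \alpha\sum_ix^i+\beta\sum_it^i=L .
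\end{equation}
By Lemma~\ref{lem:balance} the program has eight coordinates. Lemma~\ref{lem:agree} turns it into an instance of the required form with at most ten item types. All numbers have polynomially many bits.

\paragraph{From the equation to the program.}
A solution $(u,t)$ of the equation has $u,t\le L$. Set $\varphi^i=1$ for $i\le u$ and $\varphi^i=0$ otherwise. Choose $x^i,\bar x^i,y^i,\bar y^i$ to satisfy~\eqref{eq:switch} with $x^i+\bar x^i=u$. Finally, set $t^1=t$ and $t^i=0$ for $i>1$. No supply is exceeded, and $\sum_ix^i=u^2$, so~\eqref{eq:sums} holds.

\paragraph{From the program to the equation.}
In any solution of the program, \eqref{eq:product} and the first part of~\eqref{eq:sums} give $\sum_ix^i=u^2$. By the second part, $u$ and $\sum_it^i$ solve the equation.
\end{proof}

Two agent types are necessary. With a single type, every bundle must have value $v(M)/n$. We then ask whether the supply is a sum of $n$ integer points of one given polytope, and Goemans and Rothvoss~\cite{GR20} decide this in polynomial time in fixed dimension.

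\subsection{Proof of Theorem~\ref{thm:eq}}

\thmeq*

\begin{proof}
Problem (b) is a special case of (a), so two reductions remain.

\paragraph{From (c) to (b).}
Let the given polynomials have variables $u_1,\dots,u_\ell$ and bound $L$. We build an agreement program with $h=L$. It has coordinates $u_r$ and $\varphi_r$ for each $r\in[\ell]$, and coordinates $z_{rj},x_{rj},\bar x_{rj},y_{rj},\bar y_{rj}$ for all $r,j\in[\ell]$. Each has supply $L^3$. The agreed forms are all the $u_r$ and all the $z_{rj}$. The equations are:
\begin{itemize}
\item for all $r,j$, the two equations~\eqref{eq:switch} for $\varphi_r,x_{rj},\bar x_{rj},y_{rj},\bar y_{rj}$, and $x_{rj}+\bar x_{rj}=u_j$;
\item for each given polynomial, the linear equation obtained by replacing every monomial $u_ru_j$ with $z_{rj}$ and setting the result to zero.
\end{itemize}
We impose the balance conditions for all forms $L\varphi_r-u_r$ and $Lx_{rj}-z_{rj}$. Lemma~\ref{lem:balance} applies to each of them with $K=2L^4$.

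In a solution, the balance conditions say that $\sum_i\varphi_r^i=u_r$ and $\sum_ix_{rj}^i=z_{rj}$. Thus $z_{rj}=u_ru_j$ by~\eqref{eq:product}. Moreover $u_j\le L$ by~\eqref{eq:switch}, so $(u_1,\dots,u_\ell)$ is a common zero in the required range. Conversely, take such a zero. Set $z_{rj}=u_ru_j$ in every vector, let $\varphi_r^i=1$ exactly when $i\le u_r$, and fill in the other coordinates from the equations. Each of these coordinates is at most $L^2$, so the supplies suffice, and the balance conditions hold.

Lemma~\ref{lem:agree} now gives an equivalent instance with two agent types, $O(\ell^2)$ item types, $L+1$ agents and $O(\ell^2L^6)$ items. The coefficients of the polynomials affect only the values of the items, not their number. Since $L$ is in unary, the instance can be written in the standard encoding in polynomial time.

\paragraph{From (a) to (c).}
Assume $n,m\ge1$. Let $d=m_t$ and $L=n+m$, and let $s\in\NN^d$ be the vector of item counts. The count vectors of two disjoint bundles differ by a vector of $1$-norm at most $m$. By Fact~\ref{fact:ft}, we may therefore replace the valuation of each agent type $\tau$ by an equivalent non-negative integer vector $v_\tau$ under which every bundle is worth less than $L^D$, where $D=4d^3+d(d+2)+1$.

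For each agent type $\tau$ and each $j\in[2^d]$, introduce a variable $\mu_{\tau j}$ and a vector $q_{\tau j}$ of $d$ variables. Their meaning is that $\mu_{\tau j}$ agents of type $\tau$ hold the bundle $q_{\tau j}$. We require
\[
\sum_j\mu_{\tau j}=\text{the number of agents of type }\tau\quad\text{for all }\tau,\qquad\qquad \sum_{\tau,j}\mu_{\tau j}\,q_{\tau j}=s .
\]
For all pairs $(\tau,j)$ and $(\tau',j')$, we introduce $D$ fresh variables $\delta_0,\dots,\delta_{D-1}$ and require
\[
v_\tau\cdot(q_{\tau j}-q_{\tau'j'})=\sum_{e=0}^{D-1}L^e\delta_e .
\]
All variables range over $\{0,\dots,L\}$, and their number depends only on $n_t$ and $m_t$.

The right-hand sides of the last equations are non-negative, so every solution describes an envy-free allocation. Conversely, take an allocation as in Lemma~\ref{lem:support}. Fill each unused index $j$ with a copy of a used bundle of the same agent type, with multiplicity zero. Each left-hand side then lies between $0$ and $L^D-1$, and its digits in base $L$ complete the solution.
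\end{proof}

\begin{corollary}\label{cor:height}
Suppose that \EFA with two agent types is fixed-parameter tractable in $m_t$. Fix integers $r,e\ge1$ and a real $\delta>0$. Given an integer polynomial $P$ of degree $e$ in $r$ variables and an integer $H\ge1$, one can then decide in time $H^\delta\cdot(|P|+\log H)^{O(1)}$ whether $P$ has an integer zero in $[-H,H]^r$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:eq}, \QS can be solved in time $f(\ell)\cdot|\mathcal I|^c$ for a constant $c$. After trying all $2^r$ sign patterns, we may look for a zero in $\{0,\dots,H\}^r$. Fix an integer $t\ge ce/\delta$ and let $R=\lfloor H^{1/t}\rfloor+1$, so that $R^t>H$.

Write each unknown as $x=\sum_{j<t}R^jx_j$. Express $x\le H$ by the equation $x+\sum_{j<t}R^j\bar x_j=H$. For each monomial of degree between $2$ and $e$ in the digits $x_j$ of the unknowns, add a variable and a quadratic equation that defines it as a digit times a shorter monomial. The equation $P=0$ is now linear.

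Every non-negative solution of this system gives a zero of $P$ in the required range. Every such zero gives a solution with all variables at most $L=R^e$. The number of variables depends only on $r$, $e$ and $t$, and $L^c=O(H^\delta)$.
\end{proof}

\section{Extending Allocations with Few Types}

By Fact~\ref{fact:ft}, an instance without given items can be described by $O(n_tm_t^4\log(n+m))$ bits. Given items remove this limitation, since every agent can start with a different bundle. This is what makes \Wone-hardness proofs possible in the extension setting.

We start with identical agents. They correspond to machines that must all finish at the same time, and the given items reduce the machines' capacities by different amounts. Following Kouteck\'y and Zink~\cite{KZ20}, we represent each object of a bin packing instance by a machine, which selects a bin through the job types it uses.

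\thmext*

\begin{proof}
We reduce from the problem in Fact~\ref{fact:bp}, with $q$ bins of capacity $C$. We may assume that no object is larger than $C$. After adding objects of size one, we may also assume that the sizes add up to $qC$. Let $h$ be the resulting number of objects, and add $(q-1)h$ objects of size zero. We now have $n=qh$ objects, with sizes $s_1,\dots,s_n$. If they can be packed at all, they can be packed with exactly $h$ objects and total size exactly $C$ in every bin.

\paragraph{Construction.}
There are $3q+1$ item types, each with a \emph{signature} in $\NN^5$. For $j\in[q]$, they are
\[
\begin{aligned}
f_j&:\ (1,0,0,\,C(q-j),\,C(q^2-j^2)), &\qquad x_j&:\ (0,1,1,j,j^2),\\
g&:\ (0,0,1,0,0), &\qquad y_j&:\ (0,1,0,j,j^2).
\end{aligned}
\]
There is one agent for each object $a$, and this agent is given $C-s_a$ copies of $g$. For each $j$, the open items are $h$ copies of $f_j$, $C$ copies of $x_j$ and $(h-1)C$ copies of $y_j$. The signatures of all items add up to $n\theta$, where
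\[
\theta=(1,\,C,\,C,\,Cq,\,Cq^2).
\]
Every agent values an item at its signature read as a number in base $nCq^2+1$, so the values are polynomially bounded. By Observations~\ref{obs:level} and~\ref{obs:digits}, an allocation is envy-free if and only if the signatures in every bundle add up to $\theta$.

\paragraph{From a packing to an extension.}
If object $a$ lies in bin $j$, give agent $a$ one copy of $f_j$, $s_a$ copies of $x_j$ and $C-s_a$ copies of $y_j$. This uses exactly the open items, and every bundle has signature $\theta$.

\paragraph{From an extension to a packing.}
By the first coordinate, agent $a$ holds exactly one $f$-item, say $f_j$. By the second, the agent holds exactly $C$ items among the $x$- and $y$-items; let $j_1,\dots,j_C$ be their indices. The last two coordinates give $\sum_rj_r=Cj$ and $\sum_rj_r^2=Cj^2$. Hence $\sum_r(j_r-j)^2=0$, and all indices equal $j$. By the third coordinate, exactly $s_a$ of these items are copies of $x_j$. Put object $a$ in bin $j$. The load of bin $j$ is then the number of copies of $x_j$, which is $C$.
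\end{proof}

We now bound the number of recipients as well. When the recipients are specified in advance, integer programming solves the problem~\cite{DEGGI25}, so the difficulty lies in choosing them. With two agent types the candidates can be ranked by a single number. With three they cannot.

\thmrec*

\begin{proof}
We treat the two cases in turn.

\paragraph{At most two agent types.}
We mark at most $4p$ agents so that, if there is a solution, there is one whose recipients are all marked. If a type has at most $p$ agents, we mark all of them.

Consider a type with more than $p$ agents, and let $u$ be the largest value that one of them has for their own given bundle. One of these agents receives nothing. By Observation~\ref{obs:level}, all of them therefore end with value exactly $u$. Those who start below $u$ must be recipients. We mark them, and reject if there are more than $p$. Among those who start at $u$, we mark the $p$ agents whose given bundles are least valuable to the other type. If there are fewer than $p$ such agents we mark them all, and if there is no other type we choose arbitrarily.

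Suppose a solution has an unmarked recipient $a$. Then some marked agent $a'$ of the same type starts at $u$ and is not a recipient. Move the open items of $a$ to $a'$. These items are worthless to their type, so no agent's value for their own bundle changes, and this type values every bundle as before. The other type values both new bundles at most as much as the old bundle of $a$. We thus get a solution with one unmarked recipient fewer.

It remains to try every set of at most $p$ marked agents. For each set, we use one integer variable per recipient and item type. The supply constraints and all envy constraints are linear, so Fact~\ref{fact:ilp} applies.

\paragraph{Three agent types: the source problem.}
We use the following problem. Given a list of vectors $z_1,z_2,\ldots\in\{0,\dots,L\}^d$ and a target $t\in\{0,\dots,L\}^d$, with $L$ in unary, are there $p$ members of the list that add up to $t$?

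This is \Wone-hard in $p+d$ by a standard encoding of \MCC (see~\cite{ALW14}), which we recall. Number the vertices $1,\dots,L$. Use one counting coordinate for each color and for each unordered pair of colors, with target $1$. Use one further coordinate for each ordered pair of colors, with target $L$. A vertex $x$ of color $i$ has a $1$ in the counter of $i$, and has $x$ in every coordinate $(i,j)$. An edge $xy$ with colors $i,j$ has a $1$ in the counter of $\{i,j\}$, has $L-x$ in $(i,j)$ and has $L-y$ in $(j,i)$. All other entries are zero. With $p=q+\binom q2$, the solutions are exactly the multicolored cliques together with their edges.

\paragraph{Construction.}
Let $B=pL+1$, $\val(z)=\sum_rB^{r-1}z_r$ and $\Lambda=\val(L,\dots,L)$. For each $r\in[d]$ there are two item types, $o_r$ and $\bar o_r$. The agents are as follows.
\begin{itemize}
\item There are $p+1$ agents of type 1, who value $o_r$ at $B^{r-1}$ and $\bar o_r$ at $0$.
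\item There are $p+1$ agents of type 2, who value $\bar o_r$ at $B^{r-1}$ and $o_r$ at $0$.
\item For each vector $z_a$ there is one agent $a$ of type 3, who values everything at $0$.
\end{itemize}
Each agent of type 1 or 2 is given $L$ copies of every item type. Agent $a$ of type 3 is given $L-z_{a,r}$ copies of $o_r$ and $z_{a,r}$ copies of $\bar o_r$. The open items are $t_r$ copies of $o_r$ and $pL-t_r$ copies of $\bar o_r$.

\paragraph{Correctness.}
If $p$ vectors add up to $t$, top up the corresponding agents to $L$ copies of every item type. This uses exactly the open items and creates no envy.

Conversely, in any solution some agent of type 1 and some agent of type 2 receive nothing. So no bundle is worth more than $\Lambda$ to either type, and the set $S$ of recipients contains only agents of type 3. The open items of $a\in S$ are worth at most $\val(z_a)$ to type 1, and at most $\Lambda-\val(z_a)$ to type 2. Summing over $S$ gives
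\[
\val(t)\le\sum_{a\in S}\val(z_a),\qquad p\Lambda-\val(t)\le|S|\Lambda-\sum_{a\in S}\val(z_a).
\]
Adding the two inequalities shows that $|S|=p$ and that both are tight. By Observation~\ref{obs:digits}, $\sum_{a\in S}z_a=t$.
\end{proof}

The large values serve only to keep $n_t$ at three. Replace types 1 and 2 by $2d$ types, each of which values one item type at $1$ and everything else at $0$. The same argument, applied to each coordinate separately, shows \Wone-hardness in $n_t+m_t+p$ for $0/1$ valuations.

\section{Extending Allocations in Social Networks}

The \emph{$r$-subdivision} of a graph replaces every edge by a path with $r$ internal vertices. A subgraph-closed class is \emph{nowhere dense} if there is no $r$ for which it contains the $r$-subdivision of every graph~\cite{NO11,DKT13}. Examples include planar graphs, graphs of bounded degree and graphs of bounded treewidth.

Grohe, Kreutzer and Siebertz~\cite{GKS17} proved that deciding a first-order sentence is fixed-parameter tractable in the length of the sentence, on relational structures whose underlying graphs belong to a nowhere dense class. As in their theorem, our algorithm is uniform when the class is effectively nowhere dense. Our lower bound borrows the vertex agents and edge agents of the clique reduction in~\cite{DEGGI25}, and connects them by paths.

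\thmnet*

\begin{proof}
Suppose first that $\mathcal G$ is nowhere dense. For disjoint sets $A,B$ of open items, let $R_{A,B}$ consist of the adjacent pairs $(i,j)$ with $v_i(\gamma_i\cup A)<v_i(\gamma_j\cup B)$. These $3^k$ relations can be computed directly, and they relate only adjacent agents. A solution exists if and only if there are agents $x_1,\dots,x_k$, one for each open item, such that for all $A,B$ and all $(y,z)\in R_{A,B}$,
\[
\{e:x_e=y\}\ne A\qquad\text{or}\qquad\{e:x_e=z\}\ne B .
\]
This is a first-order sentence whose length depends only on $k$, so~\cite{GKS17} applies.

Now suppose that $\mathcal G$ contains the $r$-subdivision of every graph. We may assume $r\ge1$, since for $r=0$ the class contains all graphs. We reduce from \MCC with $q\ge2$ colors, where every edge joins different colors. Number the pairs of colors $1,\dots,\binom q2$.

\paragraph{Construction.}
Each edge $e$ has an \emph{edge agent} $\eta_e$. Each vertex $x$ has a \emph{vertex agent} $\alpha_x$ and a \emph{pendant agent} $\alpha'_x$ adjacent only to $\alpha_x$. For each endpoint $x$ of $e$, we add a path $\eta_e,w_1,\dots,w_r,\alpha_x$ through $r$ new \emph{path agents}. This network is a subgraph of an $r$-subdivision, so it belongs to $\mathcal G$.

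On every path, each agent after $\eta_e$ \emph{watches} its predecessor. In addition, $\alpha_x$ and $\alpha'_x$ watch each other. Thus every agent is watched by an agent that is not an edge agent.

The open items are the following, and their number $k$ depends only on $q$ and $r$.
\begin{itemize}
\item For the $l$-th pair of colors there is an item $\tau_l$. It is the \emph{designated item} of the edge agents with these colors.
\item For each ordered pair $(i,j)$ of colors and each $t\in[r]$ there is an item $\rho_{i,j,t}$. It is the designated item of $w_t$ on every path from an edge with colors $\{i,j\}$ to its endpoint of color $i$.
\item For each color $i$ there is an item $s_i$. It is the designated item of the vertex agents of color $i$.
\end{itemize}

\paragraph{Agents' valuations.}
A path agent or vertex agent has value $1$ for its own designated item and for the designated items of the agents it watches. Every agent other than an edge agent values each $\tau_l$ not covered by this rule at $2^lk$. All remaining values of open items are $0$.

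Each agent is given one item of its own. It values this item, and the given items of the agents it watches, at a number $H$ that exceeds every agent's total value for the open items. It values all other given items at $0$. Hence an agent envies a neighbor if and only if it watches that neighbor and prefers the neighbor's open items to its own.

\paragraph{From a clique to an extension.}
Give their designated items to the agents of the clique's vertices and edges, and to the agents on the paths between them. If a watched agent holds an open item, then its watcher is either a pendant agent, who values that item at $0$, or holds an item worth $1$ and values the watched item at $1$. So there is no envy.

\paragraph{From an extension to a clique.}
We claim that each $\tau_l$ is held by an edge agent of the $l$-th pair. Otherwise, let $l$ be the largest index for which this fails, and consider a watcher of the holder of $\tau_l$. The watcher values $\tau_l$ at $2^lk$. It is not an edge agent, so it holds no $\tau_{l'}$ with $l'\ge l$. Its own open items are therefore worth at most $k+\sum_{l'=1}^{l-1}2^{l'}k<2^lk$, and it is envious. This proves the claim.

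The items $\tau_l$ thus select one edge $e$ for each pair of colors. On a path leaving $\eta_e$, the agent $w_1$ must hold an open item of positive value, and only its designated item is available. The same then holds in turn for $w_2,\dots,w_r$. This accounts for all the items $\rho_{i,j,t}$, so the vertex agent at the end of the path must hold the item $s_i$ of its color. As there is only one $s_i$, all selected edges that meet color $i$ do so in the same vertex. These $q$ vertices form a clique.
\end{proof}

\section{Concluding Remarks}

Bounding the numbers of agent types and item types does not make envy-freeness a linear problem. The equal values required within a type are enough to express arbitrary quadratic equations, and one agent who disagrees about one item is enough to leave those values undetermined. In the extension setting, the same parameters fail for a different reason, namely the information stored in the given bundles.

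One case is characterized here but not decided. Theorem~\ref{thm:eq} does not tell us whether \EFA in the standard encoding is fixed-parameter tractable in $n_t+m_t$. An algorithm would have the consequence stated in Corollary~\ref{cor:height}. A \Wone-hardness proof, on the other hand, would have to compress \MCC into a number of bits that is logarithmic for each fixed parameter. Can fixed-parameter tractability be excluded under the Exponential Time Hypothesis?

We also leave open the smallest number of item types for which Theorem~\ref{thm:np} holds. Finally, our reductions depend on exact equality of values. They say nothing about the existence or computation of EFX allocations from scratch.

\end{document}
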